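\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\Sy}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\tg}{{\widetilde g}}
\newcommand{\hM}{\widehat M}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\range}{\operatorname{range}}
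\newcommand{\df}[1]{\textbf{#1}}

\title[A normal form for convex level slices]{A normal form for non-commutative polynomials with convex level slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p(a,x)$ be a symmetric $\kappa\times\kappa$ matrix of polynomials in two classes of freely noncommuting symmetric variables, and suppose that the slices $\{X:p(A,X)\succ0\}$ are convex. Under four further hypotheses, Dym, Helton and McCullough showed that $p$ is a concave quadratic in $x$. We replace these hypotheses by a single condition, which holds for every irreducible $p$ that changes sign. We prove that $p$ is then congruent to a concave quadratic of the same size, by an invertible matrix polynomial in $x$ whose coefficients are rational in $a$. For irreducible $p$ that change sign, this characterizes convexity of the slices. If $\kappa=1$, no congruence is needed. If only the majorization hypothesis of the earlier theorem is deleted, the optimal bound for the degree in $x$ is $2\kappa$.
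\end{abstract}

\maketitle

\section{Introduction}

Theorem \ref{thm:main}, the principal result below, concerns symmetric $\kappa\times\kappa$ matrices $p(a,x)$ of polynomials in freely noncommuting variables $a=(a_1,\dots,a_\tg)$ and $x=(x_1,\dots,x_g)$ whose \df{slices}
\[
\fP_p^A=\{X:\ p(A,X)\succ0\}
\]
are convex. Here $A$ and $X$ are tuples of real symmetric matrices of a common, arbitrary size, and $\succ0$ and $\succeq0$ mean positive definite and positive semidefinite. The theorem says that, subject to one nondegeneracy condition, $p$ is congruent to a $\kappa\times\kappa$ polynomial that is quadratic and concave in $x$.

Our starting point is the theorem of Dym, Helton and McCullough \cite[Theorem 2.5]{DHM}. Besides convexity, it assumes a full rank condition, an openness condition, majorization by the highest degree terms, and domination by the boundary. The one condition used here follows from those four; Remark \ref{rem:compare} gives the details, including how the full rank condition must be read. It is also automatic for irreducible polynomials that change sign. This gives two corollaries that are easy to state.

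\smallskip\noindent
(1) Theorem \ref{thm:scalar}: such a scalar polynomial has convex slices if and only if it is a concave quadratic in $x$.

\smallskip\noindent
(2) Theorem \ref{thm:matrix}: such a matrix polynomial has convex slices if and only if it is congruent to a concave quadratic in $x$.

\subsection{Free polynomials and evaluations}
Let $\fg=\tg+g$, where $\tg=0$ is allowed, and let $\cP$ be the real free algebra on the letters $(z_1,\dots,z_\fg)=(a,x)$. The involution ${}^T$ fixes the letters, reverses words and transposes matrices. A matrix $p$ over $\cP$ is \df{symmetric} if $p^T=p$. The coefficient of the word $w$ in the $(i,k)$ entry of $p$ is written $p_{ik;w}$. The word \df{degree} means degree in $x$, unless total degree is specified.

We write $\Sy_n(\RR^\fg)$ for the space of tuples $Z=(A,X)$ of real symmetric $n\times n$ matrices. Matrices over $\cP$ are evaluated at such tuples entry by entry. Put
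\[
\fP_p=\{Z:p(Z)\succ0\},\qquad \fN_p=\{Z:p(Z)\text{ has a negative eigenvalue}\},
\]
where $Z$ runs over tuples of all sizes. We say that $p$ \df{changes sign} if both sets are nonempty. A matrix $p\in\cP^{\kappa\times\kappa}$ is \df{irreducible} (an atom, in the language of \cite{Co}) if it is not invertible in $\cP^{\kappa\times\kappa}$ and is not a product of two noninvertible elements of $\cP^{\kappa\times\kappa}$.

\subsection{Rational coefficients}
Let $\FF$ be the set of real free rational functions in $a$. Its elements are the rational expressions that are defined at some tuple of square matrices, two expressions being identified if they agree wherever both are defined. It is a skew field \cite{KVV}, and the involution extends to it. Let $\cR$ be the free product of the real algebras $\FF$ and $\RR\langle x\rangle$. Thus $\cR=\bigoplus_{h\ge0}\cR_h$, where $\cR_h$ is spanned by the products
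\begin{equation}\label{eq:term}
c_0x_{j_1}c_1\cdots x_{j_h}c_h,\qquad c_0,\dots,c_h\in\FF,
\end{equation}
subject only to real multilinearity in $c_0,\dots,c_h$. If $\tg=0$, then $\FF=\RR$ and $\cR=\cP$.

A statement holds \df{for generic $A$} if there is an $n_0$ such that, for each multiple $n$ of $n_0$, it holds on a dense open subset of $\Sy_n(\RR^\tg)$. A rational expression that is defined somewhere is defined for generic $A$. Indeed, by Zariski density it is defined at a complex hermitian tuple, hence at a real symmetric tuple of twice the size, and hence at direct sums of copies of that tuple. Consequently, finitely many given elements of $\cR$ can be evaluated at $(A,X)$ for generic $A$ and all $X$, and finitely many given identities in $\cR$ survive the evaluation. In particular, a nonzero element of $\FF$ is invertible at generic $A$.

\subsection{Irreducible polynomials with convex slices}

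\begin{theorem}\label{thm:scalar}
Suppose $p\in\cP$ is symmetric, irreducible and changes sign. Every slice $\fP_p^A$ is convex if and only if
\begin{equation}\label{eq:quad}
p(a,x)=\ell(a,x)-S(a,x)^TR(a)S(a,x),
\end{equation}
where $\ell$ is a symmetric polynomial of degree at most one, the entries of $S$ are polynomials homogeneous of degree one, and $R$ is a symmetric matrix polynomial with $R(A)\succeq0$ whenever $\fP_p^A\ne\emptyset$.
\end{theorem}

\begin{theorem}\label{thm:matrix}
Suppose $p\in\cP^{\kappa\times\kappa}$ is symmetric, irreducible and changes sign. Every slice $\fP_p^A$ is convex if and only if there are $U\in GL_\kappa(\cR)$, a symmetric $\ell\in\cR^{\kappa\times\kappa}$ of degree at most one, an $S\in\cR_1^{\rho\times\kappa}$ and a symmetric $R\in\FF^{\rho\times\rho}$ such that
\begin{equation}\label{eq:normal}
p=U^T\big(\ell-S^TRS\big)U
\end{equation}
and, for generic $A$, $\fP_p^A\ne\emptyset$ implies $R(A)\succeq0$.
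\end{theorem}

If there are no $a$ variables, then $U$ and $U^{-1}$ are matrix polynomials and $R$ is a constant positive semidefinite matrix.

\subsection{Related results and remarks}
When there are no $a$ variables, convex free semialgebraic sets are described by linear matrix inequalities, as Helton and McCullough showed in \cite{HM}. Building on this, Helton, Klep, McCullough and Vol\v ci\v c \cite[Theorem 1.5]{HKMV} proved that an irreducible hermitian \emph{scalar} polynomial with $p(0)>0$ is a concave quadratic if the closure of the component of the origin in its positivity set is proper and convex. Theorem \ref{thm:scalar} is a counterpart with parameters and without a base point. As in \cite{DHM}, we work with the positivity set and not with one of its components.

For matrix polynomials, \cite{HKMV} characterizes convexity through the pencil in a minimal realization of $p^{-1}$. The size of that pencil is not controlled by $\kappa$. The normal form \eqref{eq:normal} keeps the size $\kappa$, and it appears to be new even when $\tg=0$. Scalar quasiconvex polynomials are treated in \cite{BM,V}. Polynomials and rational functions that are assumed to be convex \emph{functions} of $x$ are the subject of \cite{HHLM,JKMMP,BHM}.

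Several of our tools have earlier sources. Middle matrices go back to \cite{CHSY}. Chip spaces, domination, majorization, and the use of majorization to absorb the gradient are taken from \cite{DHM}. Testing convexity on off-diagonal perturbations of a direct sum is standard in free convexity; see \cite{HM}. The dimension count in Section \ref{sec:irr} combines the CHSY lemma with the Schreier--Lewin description of submodules of a free module. It takes the place of the Zariski density theorems used for related purposes in \cite{HKMV,HKV,IVW}. The Bezoutian of Section \ref{sec:bez} is modeled on the classical one. Section \ref{sec:reduce} uses Cohn's weak algorithm \cite[Chapter 2]{Co}, in the manner of the classical degree reduction for symmetric matrices of polynomials in one variable (cf.\ \cite{Dj}).

\subsection{Reader's guide}
Section \ref{sec:general} states the general theorem, and Section \ref{sec:cor} deduces Theorems \ref{thm:scalar} and \ref{thm:matrix} from it. Sections \ref{sec:mm} and \ref{sec:bdry} turn convexity into an inequality for a middle matrix. Section \ref{sec:irr} shows that irreducible polynomials satisfy the nondegeneracy condition. Section \ref{sec:bez} recasts the inequality in a form that is invariant under congruence, and Section \ref{sec:reduce} derives the normal form. The proof is completed in Section \ref{sec:proof}. The appendix contains examples on sharpness.

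\section{The general theorem}\label{sec:general}

From now on $p\in\cP^{\kappa\times\kappa}$ is symmetric, of degree $d$ in $x$ and of total degree $N$.

\subsection{Free sets and regular boundary points}
A \df{free open set} $\cO$ is a sequence of open sets $\cO(n)\subseteq\Sy_n(\RR^\fg)$ that is closed under direct sums and simultaneous orthogonal conjugation. It need not be semialgebraic. Given $\cO$, put
\[
\Omega=\fP_p\cap\cO,\qquad \Omega^A=\{X:(A,X)\in\Omega\},\qquad \pi_1(A,X)=A .
\]
If $\Omega\ne\emptyset$, then $\pi_1(\Omega)$ contains generic tuples, since it is open and closed under direct sums. We say that $p$ \df{changes sign in $\cO$} if $\cO$ meets $\overline{\fP_p}\cap\overline{\fN_p}$.

The \df{algebraic boundary} $\partial\fP_p$ consists of the tuples $Z$ at which $p(Z)$ is positive semidefinite and singular. Let $p'(Z)[H]$ be the derivative of $p$ in a direction $H\in\Sy_n(\RR^\fg)$; both $A$ and $X$ may move. A point $Z\in\partial\fP_p\cap\cO$ is \df{regular} if
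\begin{enumerate}
\item[(R1)] for some $H_0$, the form $p'(Z)[H_0]$ is positive definite on $\ker p(Z)$;
\item[(R2)] for each $W\in\Omega$, the dimension of $\ker p$ is constant on $\partial\fP_p$ near $Z\oplus W$.
\end{enumerate}
Condition (R2) is automatic if $\ker p(Z)$ is one dimensional.

\subsection{Chip spaces}
Let $\cV=\cP^{1\times\kappa}$, with unit rows $e_1,\dots,e_\kappa$, and let $\cV_N$ be the space of rows of total degree at most $N$. A \df{monomial} is a row $we_k$ in which $w$ is a word. The elements of $\cV p$ are the \df{left multiples} of $p$. A row $q$ \df{vanishes on the regular boundary} if $q(Z)v=0$ for every regular $Z$ and every $v\in\ker p(Z)$. Every left multiple of $p$ does so.

For a word $u$ that ends in one of $x_1,\dots,x_g$, let $\partial_u$ be the linear map that sends each word $uw$ to $w$ and sends all other words to $0$. It acts on matrices entrywise. The \df{essential chip space} $\cE_p\subseteq\cV_{N-1}$ is the real span of the rows of all the matrices $\partial_up$. It is invariant under each $\partial_u$. It is contained in the chip space $\mathcal C_p^{1\times\kappa}$ of \cite{DHM}, which is spanned by the $we_k$ such that some word $ux_jw$ occurs in $p$. We call $p$ \df{reduced} if $\cE_p\cap\cV p=\{0\}$.

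\subsection{Highest degree terms}
For $j\ge1$, write the part of $p$ that is homogeneous of degree $j$ as $\varphi^j(a)\,\mathbf f_j$, where the rows of $\mathbf f_j$ are distinct monomials of degree $j$ that begin with an $x$ letter. Following \cite{DHM}, the highest degree terms \df{majorize at $A$} if
\[
\range\varphi^j(A)\subseteq\range\varphi^d(A)\qquad(1\le j<d).
\]
If $\kappa=1$, this holds for generic $A$, because a nonzero entry of $\varphi^d$ is generically invertible.

\subsection{Statement of the main result}

\begin{theorem}\label{thm:main}
Let $p\in\cP^{\kappa\times\kappa}$ be symmetric of degree $d$ in $x$, and let $\cO$ be a free open set with $\Omega=\fP_p\cap\cO\neq\emptyset$. Suppose that
\begin{enumerate}[\rm(a)]
\item $\Omega^A$ is convex for each $A\in\pi_1(\partial\fP_p\cap\cO)$;
\item each $q\in\cE_p$ that vanishes on the regular boundary is a left multiple of $p$.
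\end{enumerate}
Then the following hold.
\begin{enumerate}[\rm(i)]
\item $p$ has the form \eqref{eq:normal}, with $R(A)\succeq0$ for generic $A\in\pi_1(\Omega)$.
\item The entire slice $\fP_p^A$ is convex for every $A\in\pi_1(\Omega)$.
\item If $p$ is reduced, then $d\le2\kappa$. This bound is attained for every $\kappa$.
\item If the highest degree terms majorize at generic $A\in\pi_1(\Omega)$, in particular if $\kappa=1$, then $d\le2$. In this case $p$ has the form \eqref{eq:quad} with matrix polynomials $\ell,S,R$, and $R(A)\succeq0$ for every $A$ in the closure of $\pi_1(\Omega)$.
\end{enumerate}
Moreover, {\rm(b)} holds whenever $p$ is irreducible and changes sign in $\cO$.
\end{theorem}

\begin{remark}\label{rem:compare}
In addition to (a), \cite[Theorem 2.5]{DHM} assumes the following.
\begin{itemize}
\item \emph{Full rank}: the points at which $H\mapsto p'(Z)[H]$ is onto the symmetric matrices are dense in $\partial\fP_p\cap\cO$.
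\item \emph{Openness}: $\pi_1(\partial\fP_p\cap\cO)$ has interior at some large size.
\item \emph{Majorization} at each $A\in\pi_1(\partial\fP_p\cap\cO)$.
\item \emph{Domination}: if $q\in\mathcal C_p^{1\times\kappa}$ and $q(Z)v=0$ for all $Z\in\partial\fP_p\cap\cO$ and $v\in\ker p(Z)$, then $q$ vanishes on $\cO$, so that $q=0$.
\end{itemize}
Step 1 of the proof in \cite[Section 12]{DHM} uses the first hypothesis for \emph{pairs} $(Z,v)$ with $0\ne v\in\ker p(Z)$: the vector is approximated together with the point. We read the hypothesis in that way. Example \ref{ex:reading} shows that density of the points alone does not suffice for the conclusion of \cite{DHM}.

So read, that theorem is contained in part (iv). Let $Z$ be a full rank boundary point and $v\in\ker p(Z)$ a unit vector. Since $p$ is a submersion at $Z$, we have $Z\in\overline\Omega$, and there are full rank points $Z'$ near $Z$ with $p(Z')=p(Z)+\varepsilon(I-vv^T)$. These are regular and have kernel $\RR v$. Hence a row that vanishes on the regular boundary vanishes at all pairs $(Z,v)$. Domination now shows that (b) holds and that $p$ is reduced. Also $\emptyset\ne\partial\fP_p\cap\cO\subseteq\overline\Omega$. Finally, if $A\in\pi_1(\partial\fP_p\cap\cO)$ and $B\in\pi_1(\Omega)$, then majorization holds at $A\oplus B$ and therefore at $B$. If majorization is not assumed, parts (i)--(iii) still apply.
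\end{remark}

\begin{remark}
Hypothesis (b) cannot simply be deleted. The polynomial $1-x^4$ has a convex positivity set and is not congruent to a quadratic. For $\kappa\ge2$, both the factor $U$ in (i) and the use of rational coefficients are necessary; see Example \ref{ex:sharp}.
\end{remark}

\section{The proofs of Theorems \ref{thm:scalar} and \ref{thm:matrix}}\label{sec:cor}

We begin with the easy direction.

\begin{lemma}\label{lem:converse}
If $p$ has the form \eqref{eq:normal} with $R(A)\succeq0$ for generic $A\in\pi_1(\Omega)$, then $\fP_p^A$ is convex for every $A\in\pi_1(\Omega)$.
\end{lemma}

\begin{proof}
Let $X$ lie on the segment joining $X^0,X^1\in\fP_p^A$. Suppose first that $A$ is generic. Both $U(A,\cdot)$ and its inverse are polynomial, so $\det U(A,\cdot)$ is a nonzero constant. The middle factor in \eqref{eq:normal} is matrix concave in $X$, and $\log\det$ is concave and increasing on positive definite matrices. Therefore
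\[
p(A,X)\succeq0,\qquad \det p(A,X)\ge\min\{\det p(A,X^0),\det p(A,X^1)\}.
\]
For arbitrary $A\in\pi_1(\Omega)$, replace all the tuples by direct sums of suitably many copies, and approximate the new $A$ by generic tuples. Both inequalities pass to the limit. Together they give $p(A,X)\succ0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:scalar} and \ref{thm:matrix}]
Let $\cO$ consist of all tuples. The ``if'' statements follow from Lemma \ref{lem:converse}. For the converses, use direct sums to find a size $n$ at which $\fP_p$ and $\fN_p$ are both nonempty. Since $\det p$ is a nonzero polynomial on $\Sy_n(\RR^\fg)$, the closures of these two sets cover that connected space, and so they meet. Thus $p$ changes sign in $\cO$, and parts (iv) and (i) of Theorem \ref{thm:main} apply.
\end{proof}

\section{The middle matrix representation}\label{sec:mm}

A \df{border monomial} is a monomial $we_k\in\cV_N$ in which $w$ is empty or begins with an $x$ letter. The \df{bordered middle matrix} $\hM$ is the symmetric matrix polynomial, indexed by border monomials, with entries
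\[
\hM_{ue_i,\,we_k}=\sum_{\theta}p_{ik;\,u^T\theta w}\;\theta ,
\]
where $\theta$ runs over all words. This entry is zero if $\deg u+\deg w>d$, and it depends only on $a$ if $\deg u+\deg w=d$. Separating the indices $e_1,\dots,e_\kappa$ from the others gives
\[
\hM=\begin{bmatrix}p&\Phi\\ \Phi^T&M\end{bmatrix}.
\]
In the terminology of \cite{DHM}, $2M$ is the middle matrix of the Hessian in $x$, and $\Phi$ is the coefficient matrix of the derivative in $x$. For $W\in\Omega$ put
\[
G(W)=M(W)-\Phi(W)^Tp(W)^{-1}\Phi(W).
\]

Let $W$ have size $m$. A vector $\xi$ on which $G(W)$ acts has a component in $\RR^m$ for each border monomial $x_jq$. We denote this component by $\xi_j(q)$ and extend linearly in $q$. Thus $\xi$ is the same thing as a $g$-tuple of linear maps $\xi_j:\cV_{N-1}\to\RR^m$.

\begin{lemma}\label{lem:restrict}
The number $\xi^TG(W)\xi$ depends only on the restrictions of the $\xi_j$ to $\cE_p$.
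\end{lemma}

\begin{proof}
The component of $\Phi(W)\xi$ or $M(W)\xi$ with index $ue_i$ is
\[
\sum_{\theta,j}\theta(W)\,\xi_j\big(e_i\,\partial_{u^T\theta x_j}p\big).
\]
So the symmetric matrix $G(W)$ annihilates every $\xi$ that vanishes on $\cE_p$.
\end{proof}

For a product \eqref{eq:term} placed in the $(i,k)$ entry of a matrix, and for $0\le s\le h$, we write
\begin{equation}\label{eq:cuts}
u_s=(c_0x_{j_1}\cdots c_{s-1}x_{j_s})^Te_i,\qquad w_s=x_{j_{s+1}}c_{s+1}\cdots x_{j_h}c_h\,e_k,
\end{equation}
with $u_0=e_i$ and $w_h=e_k$. If the $c_s$ are words, then this term of $p$ contributes $c_sx_{j_{s+1}}\cdots x_{j_t}c_t$ to the $(u_s,w_t)$ entry of $\hM$ for each $s\le t$, and it contributes nothing else.

\section{Boundaries and direct sums}\label{sec:bdry}

Throughout this section we assume hypothesis (a) of Theorem \ref{thm:main}.

\subsection{Coupling a boundary point to an interior point}
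Let $Z\in\partial\fP_p\cap\cO$ have size $n$, let $K=\ker p(Z)$, and let $W\in\Omega$ have size $m$. Given a $g$-tuple $\beta$ of $m\times n$ matrices and $H\in\Sy_n(\RR^\fg)$, put
\[
Z(t,H)=\big((Z+t^2H)\oplus W\big)+t\left(0,\begin{bmatrix}0&\beta^T\\ \beta&0\end{bmatrix}\right).
\]
The last summand moves only the $x$ variables. For $v\in K$ define $\xi=\xi(Z,v,\beta)$ by $\xi_j(q)=\beta_j\,q(Z)v$. Consider the quadratic forms on $K$ given by
\[
Q_{Z,W,\beta}(v)=\xi^TG(W)\xi,\qquad D_H(v)=v^Tp'(Z)[H]v .
\]
Note that $Q_{Z,W,\beta}$ is additive when the points $W$ are summed directly and the tuples $\beta$ are stacked.

Near $Z\oplus W$, the compression of $p$ to the orthogonal complement of $K\oplus0$ is positive definite. Let $F$ denote its Schur complement, a quadratic form on $K$. It has the same nullity and the same number of negative eigenvalues as $p$.

\begin{lemma}\label{lem:expand}
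Uniformly for $H$ in bounded sets,
\[
F(Z(t,H))=t^2\,(Q_{Z,W,\beta}+D_H)+O(t^3).
\]
\end{lemma}

\begin{proof}
Write $p(Z(t,H))$ in blocks relative to $\RR^{n\kappa}\oplus\RR^{m\kappa}$, and let $v\in K$. A factorization $\theta x_jw$ of a word contributes $t\,\theta(W)\beta_jw(Z)$ to the $(2,1)$ block. Hence this block sends $v$ to $t\,\Phi(W)\xi+O(t^2)$. The $(1,1)$ block is $p(Z)+O(t^2)$. A factorization $u^Tx_j\theta x_lw$ contributes $t^2u(Z)^T\beta_j^T\theta(W)\beta_lw(Z)$ to it, so its quadratic form at $v$ is
\[
t^2\big(D_H(v)+\xi^TM(W)\xi\big)+O(t^3).
\]
The compression to the complement of $K\oplus0$ is $p(Z)|_{K^\perp}\oplus p(W)+O(t)$. Forming the Schur complement gives the result.
\end{proof}

Convexity enters the proof only through the next lemma.

\begin{lemma}\label{lem:convex}
The form $Q_{Z,W,\beta}$ is not positive definite.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{lem:expand}, both points $Z(\pm t,0)$ lie in $\Omega$ for small $t\ne0$. They have the same $a$ part, and their midpoint $Z\oplus W$ lies in $\partial\fP_p\cap\cO$. This contradicts (a).
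\end{proof}

\begin{lemma}\label{lem:move}
Suppose that $Z$ satisfies {\rm(R1)} and that $E=Q_{Z,W,\beta}+D_H$ is positive semidefinite and singular. Then there are points $Z_\nu\in\partial\fP_p\cap\cO$ converging to $Z\oplus W$ such that $\dim\ker p(Z_\nu)\le\dim\ker E$, and such that every limit point of unit vectors $v_\nu\in\ker p(Z_\nu)$ lies in $\ker E\oplus0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:expand} we can choose $0<t_\nu<1/\nu$ with
\[
Z(t_\nu,H+H_0/\nu)\in\fP_p,\qquad Z(t_\nu,H-H_0/\nu)\in\fN_p .
\]
The least eigenvalue of $p$ then vanishes at some point $Z_\nu=Z(t_\nu,H+\gamma_\nu H_0)$ with $|\gamma_\nu|\le1/\nu$. We have $F(Z_\nu)/t_\nu^2\to E$. A unit vector in $\ker p(Z_\nu)$ has its $K$ component in $\ker F(Z_\nu)$, and its other component tends to zero. The assertions follow after discarding finitely many $\nu$.
\end{proof}

\subsection{The middle matrix inequality}

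\begin{proposition}\label{prop:G}
Assume {\rm(a)} and {\rm(b)}, and let $W\in\Omega$. If each $\xi_j$ vanishes on $\cE_p\cap\cV p$, then $\xi^TG(W)\xi\le0$. In particular, $G(W)\preceq0$ if $p$ is reduced.
\end{proposition}

\begin{proof}
\noindent{\bf 1.} \emph{If $Z$ is regular, then each $Q_{Z,W,\beta}$ is a multiple of $D_{H_0}$.}

Choose $\gamma\in\RR$ so that $E=Q_{Z,W,\beta}+\gamma D_{H_0}$ is positive semidefinite and singular. Lemma \ref{lem:move} and (R2) give $\dim\ker E\ge\dim K$. So $E=0$.

\smallskip\noindent{\bf 2.} \emph{If $Z=Z^1\oplus\dots\oplus Z^r$ with each $Z^i$ regular, then each $Q=Q_{Z,W,\beta}$ is negative semidefinite.}

The point $Z$ satisfies (R1), with a block diagonal $H_0$. Write $\beta=(\beta^1,\dots,\beta^r)$ according to the decomposition of $Z$. For $\epsilon\in\{\pm1\}^r$ put $\epsilon\beta=(\epsilon_1\beta^1,\dots,\epsilon_r\beta^r)$. When we sum over $\epsilon$, the cross terms cancel. So, by Step 1,
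\[
\sum_\epsilon Q_{Z,W,\epsilon\beta}=2^r\bigoplus_iQ_{Z^i,W,\beta^i}=D_{H_1}
\]
for some block diagonal $H_1$. Let $W'$ be the direct sum of $2^r-1$ copies of $W$, and form $\beta'$ by stacking the $\epsilon\beta$ with $\epsilon\ne(1,\dots,1)$. Then $Q_{Z,W',\beta'}=D_{H_1}-Q$.

Suppose that $Q$ takes a positive value. Then there is a $\gamma>0$ for which
\[
E=\gamma D_{H_0}-Q=Q_{Z,W',\beta'}+D_{\gamma H_0-H_1}
\]
is positive semidefinite and singular. Let $Z_\nu\to Z\oplus W'$ be the points supplied by Lemma \ref{lem:move}. By Lemma \ref{lem:convex}, there are unit vectors $v_\nu\in\ker p(Z_\nu)$ with $Q_{Z_\nu,W,(\beta,0)}(v_\nu)\le0$. A subsequence converges to $v\oplus0$, where $v$ is a unit vector in $\ker E$. Along this subsequence $\xi(Z_\nu,v_\nu,(\beta,0))\to\xi(Z,v,\beta)$, so $Q(v)\le0$. But $Q(v)=\gamma D_{H_0}(v)>0$, a contradiction.

\smallskip\noindent{\bf 3.} \emph{Conclusion.}

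Consider the functionals $q\mapsto y^Tq(Z)v$ on the finite dimensional space $\cE_p$, where $Z$ is regular, $v\in\ker p(Z)$ and $y$ is arbitrary. By (b), their common kernel is $\cE_p\cap\cV p$, so they span its annihilator. Hence the given $\xi$ agrees on $\cE_p$ with a finite sum
\[
\sum_i\xi(Z^i,v^i,\beta^i)=\xi\Big(\bigoplus_iZ^i,\ \bigoplus_iv^i,\ (\beta^1,\dots,\beta^r)\Big)
\]
in which the $Z^i$ are regular. Now apply Step 2 and Lemma \ref{lem:restrict}.
\end{proof}

\section{The boundary of an irreducible polynomial}\label{sec:irr}

In this section $p$ is irreducible and changes sign in $\cO$. Convexity is not assumed. We use basic facts about the dimension of semialgebraic sets \cite{BCR}. Let $\cB(n)$ be the semialgebraic set of those $Z\in\Sy_n(\RR^\fg)$ for which there are $v\ne0$ and $q\in\cV_N\setminus\cV p$ with $p(Z)v=0$ and $q(Z)v=0$.

\begin{lemma}\label{lem:count}
There is a constant $C$, independent of $n$, such that $\cB(n)$ has codimension at least $n-C$.
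\end{lemma}

\begin{proof}
Order the monomials $we_k$ by the length of $w$, then lexicographically in $w$, and then by $k$. Left multiplication by a letter preserves this order. Let $Z,v,q$ be as in the definition of $\cB(n)$. Call a monomial $s\in\cV_N$ \emph{standard} if $y_s=s(Z)v$ is not in the span of the vectors $y_{s'}$ with $s'<s$. The set $\cS$ of standard monomials is closed under deleting the first letter, and the vectors $y_s$ with $s\in\cS$ are linearly independent.

Let $\cM$ be the set of nonstandard monomials in $\cV_N$ that have length zero or become standard when the first letter is deleted. For each $b\in\cM$ there is a row
\[
r_b=b-\sum_{s\in\cS,\ s<b}\gamma_{b,s}\,s\qquad\text{with}\qquad r_b(Z)v=0 .
\]
Suppose $0\ne r\in\cV_N$ and $r(Z)v=0$. The largest monomial of $r$ is nonstandard, so it equals $ub$ for some word $u$ and some $b\in\cM$. Subtracting a multiple of $ur_b$ and using induction shows that $r$ is a left $\cP$-combination of the $r_b$. Thus, if $f$ is the $|\cM|\times\kappa$ matrix with rows $r_b$, then $p=f'f$ and $q=q'f$ for some matrix polynomials $f',q'$.

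Since $p$ takes an invertible value, $|\cM|\ge\kappa$. Suppose that $|\cM|=\kappa$. The matrix $f$ is not invertible, because $f(Z)v=0$. By irreducibility $f'$ is invertible, and so $q\in\cV p$, contrary to assumption. Hence $|\cM|\ge\kappa+1$.

There are finitely many possible pairs $(\cS,\cM)$. Fix one, and count the dimension of the set of triples $((\gamma_{b,s}),(y_s)_{s\in\cS},Z)$. The number of coefficients $\gamma_{b,s}$ is bounded independently of $n$, and the vectors $y_s$ contribute $n|\cS|$ parameters. Once these data are fixed, $Z_jy_s$ is prescribed whenever $s\in\cS$ and $z_js\in\cS\cup\cM$. Let $k_j$ be the number of such $s$. Since $e_1,\dots,e_\kappa\in\cS\cup\cM$,
\[
\sum_jk_j=|\cS|+|\cM|-\kappa\ge|\cS|+1 .
\]
The symmetric $n\times n$ matrices with prescribed values on $k$ independent vectors form the empty set or an affine space of codimension $nk-\binom k2$. This is the CHSY lemma \cite{CHSY}; it holds because the symmetric matrices that annihilate a $k$ dimensional space form a copy of $\Sy_{n-k}$. The set of triples therefore has dimension at most
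\[
\dim\Sy_n(\RR^\fg)+n|\cS|-n(|\cS|+1)+C .
\]
Projecting onto $Z$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:irr}
For some $n$ there is a regular point $Z\in\Sy_n(\RR^\fg)\setminus\cB(n)$. Consequently, hypothesis {\rm(b)} holds.
\end{proposition}

\begin{proof}
Let $\Sigma=\cO\cap\overline{\fP_p}\cap\overline{\fN_p}$. This is a nonempty subset of $\partial\fP_p$. Let $k$ be the least dimension of $\ker p$ on $\Sigma$, taken over all sizes. Adding a direct summand from $\Omega$ preserves $\Sigma$ and the dimension of the kernel. So the minimum is attained at a point of some size $n\ge C+2$. Take an open ball in $\cO(n)$ about this point on which $\dim\ker p\le k$.

Since $\det p\not\equiv0$, the ball is covered by $\overline{\fP_p}$ and $\overline{\fN_p}$, and $\Sigma$ has no interior in it. The ball meets both $\fP_p$ and $\fN_p$, so removing $\Sigma$ disconnects it. Therefore the part of $\Sigma$ in the ball is a semialgebraic set of codimension one. By Lemma \ref{lem:count}, it contains a smooth hypersurface $\Sigma'$ disjoint from $\cB(n)$. Fix $Z\in\Sigma'$, and let $K=\ker p(Z)$, so that $\dim K=k$.

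\smallskip\noindent\emph{Verification of} (R1).
Near $Z$, the Schur complement of $p$ on $K$ vanishes along $\Sigma'$, because $\dim\ker p=k$ there. Its derivative at $Z$ is $H\mapsto D_H$. So all the forms $D_H$ are multiples of one of them. If (R1) fails, that form is not definite, and there is a nonzero $v\in K$ with $D_H(v)=0$ for every $H$. Consider the symmetric tensors
\[
\Theta_j=\sum_{i,l,u,w}p_{il;\,u^Tz_jw}\ (ue_i)\otimes(we_l)\ \in\ \cV_N\otimes\cV_N\qquad(1\le j\le\fg).
\]
For every tuple $Z'$, the matrix $p'(Z')[H]$ is the sum over $j$ of the images of $\Theta_j$ under $q\otimes q'\mapsto q(Z')^TH_j\,q'(Z')$. Let $\operatorname{ev}(q)=q(Z)v$ for $q\in\cV_N$. Then $(\operatorname{ev}\otimes\operatorname{ev})\Theta_j$ is a symmetric matrix orthogonal to every symmetric matrix, so it is zero. Hence
\[
\Theta_j\in(\ker\operatorname{ev})\otimes\cV_N+\cV_N\otimes(\ker\operatorname{ev}).
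\]
Since $Z\notin\cB(n)$, we have $\ker\operatorname{ev}\subseteq\cV p$. It follows that
\[
p'(Z')[H]=p(Z')\,\alpha(Z',H)+\alpha'(Z',H)\,p(Z')
\]
with $\alpha,\alpha'$ polynomial. By Jacobi's formula, the polynomial $\det p(Z+tH)$ divides its own derivative in $t$, so it is constant. This is impossible, because it vanishes at $t=0$ and $H$ can be chosen with $Z+H\in\fP_p$. Thus (R1) holds.

\smallskip\noindent\emph{Verification of} (R2).
Let $W\in\Omega$. At all points near $Z\oplus W$, the derivative of the Schur complement $F$ in the direction $H_0\oplus0$ is positive definite. So every point of $\partial\fP_p$ near $Z\oplus W$ lies in $\Sigma$. The kernel at such a point has dimension at least $k$ by minimality, and at most $k$ by semicontinuity.

\smallskip
Finally, let $q\in\cE_p$ vanish on the regular boundary. Then $q(Z)$ annihilates $K\ne\{0\}$, and $q\in\cV p$ because $Z\notin\cB(n)$.
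\end{proof}

\section{The Bezoutian and its properties}\label{sec:bez}

The matrix $G$ changes size under congruence. We now extract from Proposition \ref{prop:G} a statement that congruence preserves.

\subsection{Definition and invariance}
Let $\cH=\cR^{1\times\kappa}$, and let $\lambda,\mu:\cH\to\FF^{1\times r}$ be left $\FF$-linear. We apply these maps to matrices row by row. Suppose $f\in\cR^{\kappa\times\kappa}$ has the product \eqref{eq:term} as its $(i,k)$ entry and has zeros elsewhere. In the notation \eqref{eq:cuts}, put
\begin{equation}\label{eq:bez}
L_f(\mu,\lambda)=\sum_{s=1}^h\mu(u_{s-1})^Tc_{s-1}x_{j_s}c_s\,\lambda(w_s)-\sum_{s=0}^h\mu(u_s)^Tc_s\,\lambda(w_s).
\end{equation}
The right side is real multilinear in $c_0,\dots,c_h$, so the definition extends linearly to all $f\in\cR^{\kappa\times\kappa}$. We call $L_f$ the \df{Bezoutian} of $f$. It satisfies $L_f(\mu,\lambda)^T=L_{f^T}(\lambda,\mu)$.

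Write $\lambda^f(q)=\lambda(qf)$. Then
\begin{equation}\label{eq:product}
L_{ff'}(\mu,\lambda)=L_f(\mu,\lambda^{f'})+L_{f'}(\mu^{f^T},\lambda)+\mu(f^T)^T\lambda(f').
\end{equation}
It suffices to check this when each of $f$ and $f'$ is a single product in a single entry. The terms of \eqref{eq:bez} for $ff'$ are then those of the first two summands on the right. The only discrepancy is the term $-\mu(f^T)^T\lambda(f')$ at the junction of $f$ and $f'$, which these summands count twice.

A symmetric $f\in\cR^{\kappa\times\kappa}$ has a \df{positive Bezoutian} if, for every $r$ and every left $\FF$-linear $\lambda:\cH\to\FF^{1\times r}$ that vanishes on $\cH f$,
\[
L_f(\lambda,\lambda)(B,Y)\succeq0\qquad\text{for all $(B,Y)\in\Omega$ with $B$ generic.}
\]

\begin{lemma}\label{lem:invariant}
If $f$ has a positive Bezoutian and $V\in GL_\kappa(\cR)$, then $VfV^T$ has a positive Bezoutian.
\end{lemma}

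\begin{proof}
Let $\lambda$ vanish on $\cH VfV^T=\cH fV^T$. Then $\mu=\lambda^{V^T}$ vanishes on $\cH f$. Two applications of \eqref{eq:product} give
\[
L_{VfV^T}(\lambda,\lambda)=L_{fV^T}(\mu,\lambda)=L_f(\mu,\mu).\qedhere
\]
\end{proof}

\subsection{Convexity makes the Bezoutian positive}

\begin{proposition}\label{prop:bez}
Under hypotheses {\rm(a)} and {\rm(b)}, $p$ has a positive Bezoutian.
\end{proposition}

\begin{proof}
Let $\lambda$ vanish on $\cH p$. Let $W=(B,Y)\in\Omega$ have size $m$, with $B$ generic, and let $y\in\RR^{mr}$. Define $\lambda_0:\cV_N\to\RR^m$ by $\lambda_0(q)=\lambda(q)(B)\,y$. Since $\cV_N$ is finite dimensional and $B$ is generic, $\lambda_0$ is linear, vanishes on $\cV_N\cap\cV p$, and satisfies $\lambda_0(a_iq)=B_i\lambda_0(q)$ for $q\in\cV_{N-1}$. Define a vector $\omega=(\eta,\xi)$, indexed by the border monomials, by
\[
\omega(e_k)=\eta_k=\lambda_0(e_k),\qquad \omega(x_jq)=\xi_j(q)=\lambda_0(x_jq)-Y_j\lambda_0(q).
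\]
Each $\xi_j$ vanishes on $\cE_p\cap\cV p$. So $\xi^TG(W)\xi\le0$ by Proposition \ref{prop:G}.

Consider a word \eqref{eq:term} in the $(i,k)$ entry of $p$, and put $C_s=c_s(B)$. Then
\begin{align*}
\omega(w_t)&=\lambda_0(w_t)-Y_{j_{t+1}}C_{t+1}\lambda_0(w_{t+1})&&(t<h),\\
\omega(u_s)&=\lambda_0(u_s)-Y_{j_s}C_{s-1}^T\lambda_0(u_{s-1})&&(s>0).
\end{align*}
The first formula gives the telescoping sum
\begin{equation}\label{eq:telescope}
\sum_{t=s}^hC_sY_{j_{s+1}}\cdots Y_{j_t}C_t\,\omega(w_t)=C_s\lambda_0(w_s).
\end{equation}
Take $s=0$ and sum over the terms of $p$. This gives $p(W)\eta+\Phi(W)\xi=\lambda_0(p)=0$, and hence
\[
\omega^T\hM(W)\omega=\xi^TG(W)\xi\le0 .
\]
On the other hand, by \eqref{eq:telescope} the contribution of our word to $\omega^T\hM(W)\omega$ is $\sum_s\omega(u_s)^TC_s\lambda_0(w_s)$. This equals
\[
\sum_{s=0}^h\lambda_0(u_s)^TC_s\lambda_0(w_s)-\sum_{s=1}^h\lambda_0(u_{s-1})^TC_{s-1}Y_{j_s}C_s\lambda_0(w_s).
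\]
Comparison with \eqref{eq:bez} yields $y^TL_p(\lambda,\lambda)(W)\,y=-\omega^T\hM(W)\omega\ge0$.
\end{proof}

\section{A positive Bezoutian forces degree two up to congruence}\label{sec:reduce}

\begin{proposition}\label{prop:reduce}
If $\Omega\ne\emptyset$ and $p$ has a positive Bezoutian, then $p$ has the form \eqref{eq:normal}, with $R(A)\succeq0$ for generic $A\in\pi_1(\Omega)$.
\end{proposition}

\begin{proof}
Let $b_\alpha$ run through the elements $\tau x_j$, where $\tau$ ranges over a real basis of $\FF$ and $1\le j\le g$. For $h\ge1$, every element of $\cR_h$ is uniquely a finite sum $\sum b_\alpha f_\alpha$ with $f_\alpha\in\cR_{h-1}$. The $b_\alpha^T$ form a left $\FF$-basis of $\cR_1$. Put $\cR_h=0$ if $h$ is not a nonnegative integer.

\smallskip\noindent{\bf 1.} \emph{Choice of the congruence.}

Consider all pairs consisting of a matrix $f=VpV^T$, with $V\in GL_\kappa(\cR)$, and weights $\delta_1,\dots,\delta_\kappa\in\frac12\mathbb Z$ such that
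\[
\deg f_{ik}\le\delta_i+\delta_k\qquad\text{for all }i,k.
\]
Each such $f$ is positive definite at the points of $\Omega$ whose $a$ part is generic. So $f_{ii}\ne0$ and $\delta_i\ge0$. Choose a pair that minimizes $\sum\delta_i$.

The principal block $f_0$ on the indices with $\delta_i=0$ has entries in $\FF$. It is invertible over $\FF$, since it takes positive definite values. Clearing the other entries in its rows and columns by a congruence preserves the degree bounds. We may therefore assume that $f=f_0\oplus f_1$. By Lemma \ref{lem:invariant}, $f$ has a positive Bezoutian.

Grade $\cH$ by the spaces $\cH_\sigma=\bigoplus_k\cR_{\sigma+\delta_k}e_k$ for $\sigma\in\frac12\mathbb Z$, and let $\cH_{<\sigma}$ be the sum of those with smaller index. The \emph{weight} of a nonzero row is the index of its top component. The $i$th row of $f$ has weight at most $\delta_i$. Let $\bar f_i$ be its component in $\cH_{\delta_i}$, and put $\cI=\cH f$ and $\bar\cI=\sum_i\cR\bar f_i$.

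\smallskip\noindent{\bf 2.} \emph{The rows $\bar f_i$ are left linearly independent over $\cR$.}

Otherwise there is a nontrivial relation $\sum t_i\bar f_i=0$ with $t_i\in\cR_{\sigma-\delta_i}$. Take one with $\sigma$ least. If every nonzero $t_i$ had positive degree, then expanding in the $b_\alpha$ would give a nontrivial relation with $\sigma-1$ in place of $\sigma$. So some $t_i$ is a nonzero element of $\FF$, and we may take $t_i=1$.

Add $\sum_{k\ne i}t_k\cdot(\text{row }k)$ to row $i$ of $f$, and then perform the transposed column operation. The row operation makes the weight of row $i$ at most $\delta_i-\frac12$. The column operation raises the weight of no row, because $t_k\in\cR_{\delta_i-\delta_k}$. The resulting congruent matrix $f'$ obeys the old degree bounds, and also
\[
\deg f'_{ik}\le\delta_i+\delta_k-\tfrac12\qquad\text{for all }k.
\]
For $k=i$, integrality improves this to $\deg f'_{ii}\le2\delta_i-1$. Thus $\delta_i$ can be lowered by $\frac12$, contradicting minimality.

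By this independence, top components do not cancel in a left combination of the rows of $f$. We record three consequences.
\begin{itemize}
\item The top component of each nonzero element of $\cI$ lies in $\bar\cI$.
\item No nonzero element of $\cI$ has negative weight.
\item The elements of $\cI$ of weight zero are the nonzero $\FF$-combinations of the $e_k$ with $\delta_k=0$.
\end{itemize}

\smallskip\noindent{\bf 3.} \emph{The terms of the Bezoutian that survive.}

A product of degree $h$ in $f_{ik}$ has $h\le\delta_i+\delta_k$. The weights of $u_s$ and $w_s$ add up to $h-\delta_i-\delta_k\le0$, and those of $u_{s-1}$ and $w_s$ add up to at most $-1$. Suppose that $\lambda$ vanishes on $\cH_{<\sigma}$ and that $\mu$ vanishes on $\cH_{<-\sigma}$. Then the only terms of $L_f(\mu,\lambda)$ that can be nonzero are
\begin{equation}\label{eq:survive}
-\mu(u_s)^Tc_s\lambda(w_s)\qquad\text{with }h=\delta_i+\delta_k\text{ and }s=\delta_i-\sigma .
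\end{equation}
If $\sigma>0$, the same count shows that $L_f(\lambda,\lambda)=0$.

\smallskip\noindent{\bf 4.} \emph{Every $\delta_i$ is at most one.}

Suppose that $\sigma=\delta_i-1>0$. Write $\bar f_i=\sum_\alpha b_\alpha q_\alpha$ with $q_\alpha\in\cH_\sigma$. If every $q_\alpha$ lay in $\bar\cI$, this identity would contradict Step 2. Fix $\alpha$ with $q_\alpha\notin\bar\cI$. By the first consequence above, $q_\alpha\notin\cI+\cH_{<\sigma}$. So there is a left $\FF$-linear $\lambda:\cH\to\FF$ that vanishes on $\cI+\cH_{<\sigma}$ and has $\lambda(q_\alpha)=1$.

By the second consequence, a map $\mu:\cH\to\FF$ that vanishes on $\cI+\cH_{<-\sigma}$ can be prescribed freely on $\cH_{-\sigma}$. Let $\mu(b_\alpha^Te_i)=1$. Let $\mu$ vanish on the other rows $b_{\alpha'}^Te_i$ and on the summands of $\cH_{-\sigma}$ with index $k\ne i$. Step 3 gives
\[
L_f(\lambda,\lambda)=0,\qquad L_f(\mu,\lambda)=-\sum_{\alpha'}\mu(b_{\alpha'}^Te_i)^T\lambda(q_{\alpha'})=-1 .
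\]
The Bezoutian at the map $(\lambda,\mu):\cH\to\FF^{1\times2}$ is therefore $\left[\begin{smallmatrix}0&-1\\-1&*\end{smallmatrix}\right]$. This is nowhere positive semidefinite, a contradiction.

\smallskip\noindent{\bf 5.} \emph{The sign of the quadratic part.}

By Step 4, $f$ has degree at most two, and its quadratic terms lie in the entries with $\delta_i=\delta_k=1$. So $f=\ell-S^TRS$, where $\ell$ is symmetric of degree at most one, $R\in\FF^{\rho\times\rho}$ is symmetric, and the rows of $S$ are distinct elements $b_\alpha^Te_k$ with $\delta_k=1$.

These rows lie in $\cH_0$. By the third consequence above, they are left $\FF$-independent modulo $\cI+\cH_{<0}$. Choose $\lambda:\cH\to\FF^{1\times\rho}$ that vanishes on $\cI+\cH_{<0}$ and has $\lambda(S)=I_\rho$. Apply \eqref{eq:survive} with $\sigma=0$ and $\mu=\lambda$. A surviving term has $\delta_i,\delta_k\in\{0,1\}$. It vanishes if either weight is zero, because the corresponding unit row lies in $\cI$. The terms that remain add up to
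\[
L_f(\lambda,\lambda)=\lambda(S)^TR\,\lambda(S)=R .
\]
Hence $R(A)\succeq0$ for generic $A\in\pi_1(\Omega)$, and \eqref{eq:normal} holds with $U=(V^T)^{-1}$.
\end{proof}

\section{Proof of the main result, Theorem \ref{thm:main}}\label{sec:proof}

Part (i) follows from Propositions \ref{prop:bez} and \ref{prop:reduce}. Part (ii) then follows from Lemma \ref{lem:converse}. The final assertion of the theorem is Proposition \ref{prop:irr}.

Parts (iii) and (iv) are trivial if $d\le1$, so let $d\ge2$. Fix a word \eqref{eq:term} of degree $d$ that occurs in $p$, with its monomials $u_s,w_s$ from \eqref{eq:cuts}. For each $s$, the entry $\hM_{u_s,w_s}$ is a nonzero polynomial in $a$ alone. Let $W=(B,Y)\in\Omega$ have size $m$, with $B$ generic, so that all these entries are invertible at $W$.

\subsection*{The bound $d\le2\kappa$}
Let $p$ be reduced. By Proposition \ref{prop:G}, $G(W)\preceq0$. Since $p(W)\succ0$, the matrix $\hM(W)$ has exactly $\kappa m$ positive eigenvalues.

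Consider the principal submatrix on the indices $u_s,w_s$ with $0\le s<d/2$. These indices are distinct, since $\deg u_s=s$ and $\deg w_s=d-s$. Counting degrees shows that all the $(w_s,w_t)$ entries vanish, and that the $(u_s,w_t)$ entry vanishes for $s>t$. The submatrix therefore has the form $\left[\begin{smallmatrix}*&\Delta\\ \Delta^T&0\end{smallmatrix}\right]$, where $\Delta$ is block triangular and invertible, of size $\lceil d/2\rceil m$. It has $\lceil d/2\rceil m$ positive eigenvalues. Hence $d\le2\kappa$. Example \ref{ex:sharp} shows that equality occurs. This proves (iii).

\subsection*{The case of majorization}
Assume now that the highest degree terms majorize at generic $A\in\pi_1(\Omega)$.

\smallskip\noindent{\bf 1.} \emph{$p$ is reduced.}

Suppose that $q\ne0$ and $qp\in\cE_p$. For each $u$, the difference $\partial_u(qp)-(\partial_uq)p$ is a real combination of rows of matrices $\partial_{u'}p$. So $(\partial_uq)p\in\cE_p$. If $q$ has positive degree, take for $u$ a word of highest degree in $q$, cut off after its last $x$ letter. Replacing $q$ by $\partial_uq$, we may assume that $q\ne0$ depends only on $a$.

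Elements of $\cE_p$ have degree less than $d$, so $q\varphi^d=0$. By majorization, $q\varphi^j$ vanishes at generic $A\in\pi_1(\Omega)$, and hence is zero, for every $j\ge1$. Thus $qp$ and $pq^T$ do not involve $x$. It follows that $(\partial_up)q^T=\partial_u(pq^T)=0$ for all $u$, that is, $\cE_pq^T=0$. In particular $qpq^T=0$. This is impossible, since $p\succ0$ on $\Omega$ and $q$ is generically nonzero.

\smallskip\noindent{\bf 2.} \emph{$M(W)\preceq0$.}

For any $\xi$ we have $\Phi(W)\xi=\sum_{j=1}^d\varphi^j(B)y_j$. Here the component of $y_j$ at a row $\mathbf f$ of $\mathbf f_j$ is the sum of the vectors $\theta(W)\xi_l(q)$ over all factorizations $\mathbf f=\theta x_lq$.

Consider the values $\xi_l(q)$ at the monomials $q$ of degree $d-1$. They do not affect $\xi^TM(W)\xi$ or $y_1,\dots,y_{d-1}$. Each component of $y_d$ contains exactly one of them, with coefficient $I$, and different components contain different ones. By majorization, we can therefore change these values so that $\Phi(W)\xi=0$. After this change, Step 1 and Proposition \ref{prop:G} give $\xi^TM(W)\xi=\xi^TG(W)\xi\le0$.

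\smallskip\noindent{\bf 3.} \emph{Conclusion.}

If $d\ge3$, then the $(w_1,w_1)$ entry of $M(W)$ is zero while the $(u_1,w_1)$ entry is invertible. This contradicts Step 2, so $d=2$. The only nonzero entries of $M$ are then indexed by monomials of degree one, and they depend only on $a$. Let $S$ have these monomials as its rows, and let $-R$ be the corresponding block of $M$. The quadratic part of $p$ is $-S^TRS$, and $R(A)\succeq0$ for generic $A\in\pi_1(\Omega)$. Since $R$ is a polynomial, direct sums and continuity extend this inequality to the closure of $\pi_1(\Omega)$. This proves (iv). As in \cite{DHM}, $R$ is constant if no word of $p$ has an $a$ letter between two $x$ letters. \qed

\section{Appendix: Examples}

\begin{example}[The bound $2\kappa$ is attained]\label{ex:sharp}
Let $g=1$. Let $J$ be the $\kappa\times\kappa$ matrix with ones on the superdiagonal and zeros elsewhere, and put
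\[
V=I-xJ,\qquad f(x)=V^{-1}\diag(1,\dots,1,1-x^2)\,(V^{-1})^T .
\]
Then $f$ is a polynomial with $f(0)=I$. Its only term of top degree is $-x^{2\kappa}$, in the $(1,1)$ entry. We have $f(X)\succ0$ exactly when $\|X\|<1$. On that ball,
\[
f^{-1}=\sum_{i<\kappa}(e_i-xe_{i+1})^T(e_i-xe_{i+1})+\tfrac12\,e_\kappa^T\big((1-x)^{-1}+(1+x)^{-1}\big)e_\kappa
\]
is matrix convex. So for every $C\succ0$ the set
\[
\{X:f(X)\succ C\}=\{X:\|X\|<1,\ f(X)^{-1}\prec C^{-1}\}
\]
is convex.

Let $\Gamma=(a_{ik})$ be a matrix of $\kappa^2$ distinct variables, let $\cO$ consist of all tuples, and put
\[
p=\Gamma^Tf(x)\Gamma-I .
\]
The slice at $A$ is empty if $\Gamma(A)$ is singular. Otherwise it is one of the convex sets above. So (a) holds.

Each element of $\cE_p$ has the form $q(x)\Gamma$. Given a number $t\in(-1,1)$ and a unit vector $v\in\RR^\kappa$, consider the point of size one with $x=t$ and $\Gamma=f(t)^{-1/2}(2I-vv^T)$. There $p=3(I-vv^T)$, and scaling $\Gamma$ shows that the point is regular. If $q(x)\Gamma$ vanishes on the regular boundary, then $q(t)f(t)^{-1/2}v=0$ for all such $t$ and $v$. So $q=0$. Thus (b) holds, $p$ is reduced, and $d=2\kappa$.

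Let $y\in\cP^{\kappa\times1}$ be nonzero, with top degree part $\bar y$. The top degree part of $y^Tpy$ is $-r^Tx^{2\kappa}r$, where $r=\sum_ka_{1k}\bar y_k\ne0$. So no congruence by an element of $GL_\kappa(\cP)$ lowers the degree of $p$. For $\kappa\ge2$, rational coefficients are therefore needed in Theorem \ref{thm:main}(i).
\end{example}

\begin{example}[Deleting only majorization]
Let $f$ be as above. Let $C(a)$ be the generic symmetric $\kappa\times\kappa$ matrix of \cite[Section 3]{DHM}, whose off-diagonal variables are not symmetric. Put $p=f(x)-C(a)$ and $\cO=\{(A,X):C(A)\succ0\}$. The slices are convex, and every point has full rank. The slices with $0\prec C(A)\prec I$ are nonempty and bounded, which gives openness. The chips involve only $x$, and each $X$ with $\|X\|<1$ occurs in a point of $\cO$ at which $p=0$, which gives domination. So every hypothesis of \cite[Theorem 2.5]{DHM} other than majorization holds, and $d=2\kappa$.
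\end{example}

\begin{example}[Singular boundary points must be left out]\label{ex:reading}
Let $x,a,b$ be single variables and put
\[
y_0=x^2-a^2+b+aba,\qquad y_\pm=b\pm(x-a)-\tfrac12y_0 .
\]
Expanding gives
\begin{equation}\label{eq:stein}
y_0-ay_0a=2(x-a)^2+(1+a)y_+(1+a)+(1-a)y_-(1-a).
\end{equation}
Let $\Gamma=(s_{ik}t_{ik})$ be a $3\times3$ matrix in eighteen further symmetric variables, and put
\[
p=\Gamma^T\diag(y_+,y_-,y_0)\,\Gamma .
\]
All variables other than $x$ are parameters. Let $\cO$ be the set on which $\|A\|<1$ and $\Gamma$ is invertible. By \eqref{eq:stein}, at points of $\cO$ we have $y_0\succ0$ whenever $y_\pm\succeq0$ and one of $y_\pm$ is definite. So the slices are cut out by $y_\pm\succ0$, and they are convex.

The slices are bounded, and they are nonempty near $A=0$, $B=I$. This gives openness. Majorization holds because $\varphi^2$ is onto wherever $\Gamma$ is invertible. The chips do not involve $a$ or $b$, and $p=0$ whenever $X=A$ and $B=0$. This gives domination.

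Full rank \emph{points} are dense in $\partial\fP_p\cap\cO$. To see this, note that $y_+-y_-=2(x-a)$ and $y_++y_-=b-aba+a^2-x^2$. So for fixed $A$ the map $(X,B)\mapsto(y_+,y_-)$ is a diffeomorphism. Hence, on a dense subset of the boundary, the kernel of $p$ is one dimensional and the derivative in $(X,B)$ is nonzero on it. Multiplication of two symmetric matrices is a submersion onto the square matrices at $(I,\diag(1,\dots,n))$, and therefore on a dense set. Where all nine products $s_{ik}t_{ik}$ are submersive, varying $\Gamma$ produces every matrix $\Lambda^Tp+p\Lambda$. These are all the symmetric matrices whose compression to $\ker p$ is zero.

Nevertheless, the quadratic part of $p$ is $\Gamma^T\diag(-\frac12x^2,-\frac12x^2,x^2)\Gamma$. It is indefinite at every point of $\cO$ with $X\ne0$, so \eqref{eq:quad} cannot hold with $R(A)\succeq0$. This is why the density in Remark \ref{rem:compare} must refer to pairs $(Z,v)$, and why hypothesis (b) refers to regular points only.
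\end{example}

\end{document}
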